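\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newenvironment{Proof}[1][Proof]{\par\smallskip\noindent{\bf #1:}}{\hfill$\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Col}{{\mathcal C}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Cayley graph expanders with four relations]{Cayley graph
  expanders with four relations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short self-contained proof of the theorem of Peyerimhoff
  and Vdovina that a certain sequence of presentations with $2$
  generators and $4$ relations defines finite groups whose Cayley
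  graphs are expanders of degree $4$.

  One identity between twisted polynomials over $\F_8$ replaces the
  matrix calculations of the original proof. Finiteness, which was
  deduced from the normal subgroup theorem of Margulis, is proved
  directly by means of a finite Markov chain and a bounded martingale.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Margulis \cite{M1}, finite quotients of groups with
Kazhdan's property (T) have been a standard source of expanders. Recall
that a sequence of finite graphs of bounded degree, with sizes tending
to infinity, is a family of {\em expanders} if there is $c>0$ such that
at least $c|U|$ edges leave each set $U$ containing at most half of the
vertices of one of the graphs.

Cartwright, Mantero, Steger and Zappa \cite{CMSZ} described the groups
acting simply transitively, in a type-rotating way, on the vertices of
$\tilde A_2$-buildings. One of them is
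\begin{equation} \label{Gamma}
  \Gamma=\langle\, x_0,\dots,x_6 \mid x_ix_{i+1}x_{i+3}\ \ (i\in\Z/7)\,\rangle,
\end{equation}
and it has property (T) by \cite{CMS}. From a subgroup of index two in
$\Gamma$, Peyerimhoff and Vdovina obtained expanders defined by {\em
four relations}. We write $[x,y]=x^{-1}y^{-1}xy$, $[x,\ {}_0\ y]=x$ and
$[x,\ {}_{k+1}\ y]=[[x,\ {}_k\ y],y]$.

\begin{thm}[{\cite[Theorem 1.1]{PV}}] \label{mainthm}
  For $k\ge1$ let
  $$ G_k=\langle\, x_0,x_1 \mid r_1,r_2,r_3,[x_1,\ {}_k\ x_0]\,\rangle, $$
  where
  \begin{align*}
    r_1 &= x_1 x_0 x_1 x_0 x_1 x_0 x_1^{-3} x_0^{-3}, \\
    r_2 &= x_1 x_0^{-1} x_1^{-1} x_0^{-3} x_1^2 x_0^{-1} x_1 x_0 x_1,\\
    r_3 &= x_1^3 x_0^{-1} x_1 x_0 x_1 x_0^2 x_1^2 x_0 x_1 x_0.
  \end{align*}
  Then every $G_k$ is finite, $|G_k|\to\infty$, and the Cayley graphs
  of the $G_k$ for the generators $x_0^{\pm1},x_1^{\pm1}$ form a family
  of $4$-regular expanders.
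\end{thm}

The proof in \cite{PV} has three parts. The growth of $|G_k|$ comes
from $9\times9$ matrices over $\F_2(y)$, which are turned into infinite
block matrices and analysed through a table of sixteen commutator
identities. Expansion comes from the spectral criterion for property
(T) of \cite{BS,Pa,Z}. Finiteness, the deepest part, is quoted from the
normal subgroup theorem of Margulis \cite{M2}. Geometric proofs of that
theorem which apply to $\Gamma$ have since been given by Bader, Furman
and L\'ecureux \cite{BFL} and by L\'ecureux and Witzel \cite{LW}. Like
that of Margulis, they go through a factor theorem, which classifies
the measurable equivariant quotients of the boundary of the building.

In this article we prove all three parts from the presentation
\eqref{Gamma}. We take for granted only textbook facts: the
Reidemeister--Schreier method, the spectral theorem, the convergence of
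bounded martingales and the recurrence of finite irreducible Markov
chains. No buildings, algebraic groups or boundaries are needed.

In Section \ref{comm} we send $x_i$, up to a central factor, to the
twisted polynomial $1+\omega^it$ over $\F_8$. These are the cyclic
algebra generators of \cite{CMSZ,CS,LSV}, from which the matrices in
\cite{PV} also derive. In this form, commutation with $x_0$ acts on
leading coefficients by $\lambda\mapsto\lambda+\lambda^2$, and growth
follows at once.

Section \ref{expansion} contains the spectral gap and the proof of
Theorem \ref{mainthm}. The argument for the gap is that of
\cite{BS,Pa,Z}, written in the group algebra as in \cite{Oz}, and is
included for completeness.

The main new point is the proof of finiteness in Section \ref{finite},
whose three combinatorial lemmas are proved in the Appendix. We keep
the plan of Margulis, which is to show that a proper quotient is
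amenable, and we use the classical fact that a group without
nonconstant bounded harmonic functions is amenable (see \cite{KV}). The
factor theorem is replaced by the following observation: {\em in a
proper quotient of $\Gamma$, the two sides of a random flat strip of
suitable width share infinitely many edges}. A bounded martingale
therefore has the same limit along both sides, and this gives linear
equations which force a bounded harmonic function to be constant.

Random flat pieces and martingales already play a part in
\cite{BFL,LW}. Our Lemma \ref{irred} is a finite counterpart of the
ergodicity of the singular Cartan flow, due to Bader, Caprace and
L\'ecureux \cite{BCL}, and our grids are a variant of the tilings of
Robertson and Steger \cite{RS}. According to \cite{BFL}, Shalom and
Steger announced a normal subgroup theorem for $\tilde A_2$-lattices in
2008. Their proof has not appeared, so we cannot compare it with ours.

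\section{Commutators in the group $G$}
\label{comm}

Let $G=\langle x_0,x_1\mid r_1,r_2,r_3\rangle$. We first verify the
relation between $G$ and $\Gamma$ stated in \cite{PV}.

\begin{prop} \label{index}
  The map $x_0\mapsto x_0$, $x_1\mapsto x_1$ embeds $G$ in $\Gamma$,
  and $\Gamma=G\sqcup Gx_2$.
\end{prop}

\begin{Proof}
  Write $a,b,z$ for $x_0,x_1,x_2$ and $A,B,Z$ for their inverses. The
  relators with $i=0,1,2,6$ eliminate $x_3=BA$, $x_4=ZB$, $x_5=abZ$ and
  $x_6=ZA$. The other three become
  $$ z^2=Abab,\qquad zAz=Bab,\qquad zbz=ABA. $$
  So the words of even exponent sum in $z$ form a subgroup of index
  two. By Reidemeister--Schreier, it has generators $a$, $b$,
  $\alpha=zaZ$, $\beta=zbZ$, $s=z^2$ and defining relations
  \begin{align*}
    s&=Abab, & \alpha^{-1}s&=Bab, & \beta s&=ABA,\\
    s&=\alpha^{-1}\beta\alpha\beta, & sA&=\beta^{-1}\alpha\beta, &
    sb&=(\alpha\beta\alpha)^{-1}.
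  \end{align*}
  The first row eliminates $s=Abab$, $\alpha=Ab^2$ and
  $\beta=(AB)^3a$. The middle relation of the second row then says
  $\alpha\beta=ABA^2$, that is, $(AB)^3a=B^3A^2$, which is $r_1=1$.
  With this value of $\alpha\beta$, the two remaining relators are
  \begin{align*}
    sb(\alpha\beta)\alpha&=Abab\cdot bABA^3b^2,\\
    (\alpha\beta)^{-1}\beta^{-1}\alpha s&=a^2b^2aba\cdot b^3Abab.
  \end{align*}
  Interchanging the two factors on each right hand side gives $r_2$ and
  $r_3$.
\end{Proof}

Let $\F_8=\F_2(\omega)$ with $1+\omega+\omega^3=0$, and let $R$ be the
ring of power series $\sum_{n\ge0}\lambda_nt^n$ over $\F_8$ with the
rule $t\lambda=\lambda^2t$. For $\lambda\in\F_8^\times$ we have
\begin{equation} \label{key}
  (1+\lambda t)(1+\lambda\omega t)(1+\lambda\omega^3t)=1+t^3,
\end{equation}
since the coefficients of $t,t^2,t^3$ on the left are
$\lambda(1+\omega+\omega^3)$, $\lambda^3(1+\omega+\omega^3)^2$ and
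$\lambda^7\omega^{14}$. The central pro-$2$ group $1+t^3\F_2[[t^3]]$
contains a cube root $\kappa$ of $(1+t^3)^{-1}$. By \eqref{key},
$$ \rho(x_i)=\kappa\,(1+\omega^it) $$
defines a homomorphism $\rho\colon\Gamma\to1+tR$.

\begin{prop} \label{engel}
  The commutators $c_k=[x_1,\ {}_k\ x_0]$, $k\ge0$, satisfy
  $$ \rho(c_k)=1+\omega^{4^k}t^{k+1}+\cdots, $$
  where the dots stand for terms of higher degree.
\end{prop}

\begin{Proof}
  If $g=1+\lambda t^m+\cdots$ and $h=1+\mu t^n+\cdots$, then
  \begin{equation} \label{bracket}
    [g,h]=1+g^{-1}h^{-1}(gh-hg)
    =1+(\lambda\mu^{2^m}+\mu\lambda^{2^n})t^{m+n}+\cdots.
  \end{equation}
  For $h=\rho(x_0)$ the new coefficient is $\lambda+\lambda^2$, and
  this equals $\lambda^4$ for $\lambda\in\{\omega,\omega^2,\omega^4\}$.
\end{Proof}

\begin{cor} \label{growth}
  Let $k\ge1$, let $K$ be the kernel of $G\to G_k$, and put
  $N=K\cap x_2Kx_2^{-1}$. Then $|G_k|\ge2^k$, the group $N$ is a
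  nontrivial normal subgroup of $\Gamma$, and $1,x_0,\dots,x_6$ are
  distinct modulo $N$.
\end{cor}

\begin{Proof}
  We have $\rho(K)\subset1+t^{k+1}R$. Modulo $t^{k+1}$, the map $\rho$
  separates $1,x_0,\dots,x_6$, and it separates the $2^k$ products
  $c_0^{\epsilon_0}\cdots c_{k-1}^{\epsilon_{k-1}}$ with
  $\epsilon_j\in\{0,1\}$. Both $K$ and $x_2Kx_2^{-1}$ are normal in
  $G$, and $x_2$ interchanges them. So $N$ is normal in $\Gamma$ and
  contains $[c_{3k-1},x_2c_{3k}x_2^{-1}]$. Conjugation in $1+tR$
  preserves leading terms, so \eqref{bracket} applies to this element
  with $m=3k$, $n=3k+1$ and
  $\lambda,\mu\in\{\omega,\omega^2,\omega^4\}$. It gives the
  coefficient $\mu(\lambda+\lambda^2)\ne0$.
\end{Proof}

\begin{rmk}
  The sharper estimate for $|G_k|$ found in \cite{PV} is not needed,
  but it also follows from \eqref{bracket}. Let $V_n\le\F_8$ consist of
  the coefficients of $t^n$ in $\rho(G)\cap(1+t^nR)$. Then
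  $1,\omega\in V_1$, and $x_0^2,x_1^2,c_1$ show that $V_2=\F_8$. The
  maps $\lambda\mapsto\lambda+\lambda^2$ and
  $\lambda\mapsto\omega^{2^n}\lambda+\omega\lambda^2$ send $V_n$ into
  $V_{n+1}$. By the first, $V_n$ contains
  $W=\{0,\omega,\omega^2,\omega^4\}$ for $n\ge2$. The second sends $W$
  onto $\omega W$ if $n\equiv0$, and $\F_8$ onto $\omega^3W$ if
  $n\equiv1 \pmod 3$. So $V_n=\F_8$ for all $n\ge2$ prime to $3$, and
  $|G_k|\ge|V_1|\cdots|V_k|\ge2^{3k-1-\lfloor k/3\rfloor}$.
\end{rmk}

\section{Expansion of the Cayley graphs}
\label{expansion}

Call the word $x_ix_j$ a {\em turn} if $j-i\in\{1,2,4\}$. The $21$
turns are the pairs of cyclically consecutive letters in the relators
of \eqref{Gamma}, and each occurs once. The seven sets $i+\{1,2,4\}$
are the lines of a Fano plane on $\Z/7$: two points lie on exactly one
line, two lines meet in exactly one point, and each point lies on three
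lines.

\begin{prop} \label{gap}
  Let $\Gamma$ act orthogonally on a real Hilbert space, and let $v$ be
  orthogonal to the invariant vectors. Then
  $\sum_i\|x_iv-v\|^2\ge\|v\|^2$.
\end{prop}

\begin{Proof}
  Let $\Delta=\sum_i(2-x_i-x_i^{-1})$. For any vector $v$ put
  $p_i=x_iv-v$, $q_i=x_i^{-1}v-v$ and
  $E=\langle\Delta v,v\rangle=\sum\|p_i\|^2=\sum\|q_i\|^2$. These $14$
  vectors have sum $-\Delta v$. Joining $q_i$ to $p_j$ when $x_ix_j$ is
  a turn, we obtain the incidence graph of the Fano plane. The
  incidence matrix $M$ satisfies $MM^{T}=2I+J$, where $J$ is the
  all-ones matrix, so this connected graph has least nonzero Laplace
  eigenvalue $3-\sqrt2$. If $x_ix_jx_l$ is a cyclic permutation of a
  relator, then $\|p_j-q_i\|=\|q_l\|$. Hence
  $$
  3E=\sum_{\text{turns}}\|p_j-q_i\|^2
  \ge(3-\sqrt2)\Big(2E-\tfrac1{14}\|\Delta v\|^2\Big),
  $$
  that is, $\|\Delta v\|^2\ge(10-6\sqrt2)E\ge E$. Thus
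  $\Delta^2\ge\Delta\ge0$, and $\Delta\ge1$ on the orthogonal
  complement of $\ker\Delta$. This kernel is the space of invariant
  vectors.
\end{Proof}

The last ingredient is proved in the next section.

\begin{thm} \label{nst}
  Let $N$ be a nontrivial normal subgroup of $\Gamma$ modulo which
  $1,x_0,\dots,x_6$ are distinct. Then $\Gamma/N$ is finite.
\end{thm}

\begin{Proof}[Proof of Theorem \ref{mainthm}]
  By Corollary \ref{growth} and Theorem \ref{nst}, the group $G_k=G/K$
  is finite of order at least $2^k$. All exponent sums in its relators
  are divisible by $4$. So $G_k$ maps onto $(\Z/4)^2$, the elements
  $x_0^{\pm1},x_1^{\pm1}$ are distinct, and the Cayley graph is
  $4$-regular.

  For $i\in\Z/7$ and $\epsilon\in\{0,1\}$, Proposition \ref{index}
  gives a word $w_{i,\epsilon}$ in $x_0^{\pm1},x_1^{\pm1}$ with
  $x_2^\epsilon x_i\in\{w_{i,\epsilon},\,w_{i,\epsilon}x_2\}$. Let $L$
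  be the total length of these $14$ words. Let $U\subset G_k$ with
  $|U|\le|G_k|/2$, and let $\partial U$ be the set of edges leaving
  $U$. The set $U'=U\cup Ux_2$ fills at most half of the transitive
  right $\Gamma$-set $K\backslash\Gamma=G_k\sqcup G_kx_2$. Its indicator
  function minus its mean thus has squared norm at least
  $|U'|/2=|U|$, and Proposition \ref{gap} yields
  $$
  |U|\le\sum_i|U'x_i\sd U'|=\sum_{i,\epsilon}|Uw_{i,\epsilon}\sd U|
  \le L\,|\partial U|.
  $$
  As $L$ does not depend on $k$, the graphs are expanders.
\end{Proof}

\section{Proper quotients of the group $\Gamma$}
\label{finite}

Let $N$ be as in Theorem \ref{nst}, and let $X$ be the directed Cayley
graph of $Q=\Gamma/N$, with an edge labelled $x_i$ from $g$ to $gx_i$.
We write $uv$ for the edge from $u$ to $v$. All paths are directed, and
$\xi_n$ denotes the $n$-th edge of a path $\xi$. A {\em triangle} is a
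$3$-cycle labelled by a relator of \eqref{Gamma}. Two consecutive edges
form a {\em turn} if their labels do, and they then lie in exactly one
triangle. A path or positive word without turns is {\em straight}. At
each vertex we have a Fano plane:
\begin{quote}
  {\em the outgoing edges are the points, the incoming edges are the
    lines, and a line contains a point if the two form a turn.}
\end{quote}
In particular, every edge lies in three triangles and has four straight
continuations. We use nothing else about the relators, so all our
arguments remain valid when every edge is reversed, that is, for the
generators $x_i^{-1}$.

A {\em square} is an ordered pair of distinct triangles with a common
edge, its diagonal. We draw it with horizontal edges pointing right and
vertical edges pointing up (Figure \ref{fig}). Two distinct points are
the bottom and left edges of exactly one square, whose diagonal is the
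line through them. Dually, two distinct lines are the top and right
edges of exactly one square. The labels of the squares therefore give a
bijection between the pairs $i\ne j$ and the pairs $l\ne m$ such that
\begin{equation} \label{swap}
  x_ix_j^{-1}=x_l^{-1}x_m \quad\text{in }\Gamma.
\end{equation}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth]
    \node (w) at (0,0.3) {$w$};
    \node (p) at (2.4,0.3) {$\bullet$};
    \node (u) at (0,2.7) {$u$};
    \node (v) at (2.4,2.7) {$v$};
    \draw[->] (w)--node[below]{$e$}(p);
    \draw[->] (w)--(u);
    \draw[->] (u)--(v);
    \draw[->] (p)--(v);
    \draw[->] (v)--(w);
    \begin{scope}[xshift=6cm]
      \fill[black!15] (0,0)--(1,1)--(1,3)--(0,2)--cycle;
      \foreach \j in {0,1,2,3} {\draw[->] (0,\j)--(1,\j);}
      \foreach \j in {1,2,3} {
        \draw[->] (0,\j-1)--node[left]{$\eta_{\j}$}(0,\j);
        \draw[->] (1,\j-1)--node[right]{$\theta_{\j}$}(1,\j);
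        \draw[->] (1,\j)--(0,\j-1);
      }
    \end{scope}
  \end{tikzpicture}
  \caption{A square, and a column of height $3$ whose shaded part is a
    column of height $2$}
  \label{fig}
\end{figure}

A {\em grid} is a rectangular array of squares, matching along their
sides, in which all horizontal and vertical paths are straight. It need
not be embedded in $X$, and it may be infinite to the right. A {\em
column} is a grid of width one. Let $\Col_d$ be the finite directed
graph whose vertices are the columns of height $d$ up to translation by
$Q$, with an arrow $C\to C'$ when $C$ followed by a translate of $C'$
is a grid. The proofs of the next three lemmas are in the Appendix.
Only the third uses $N\ne1$.

\begin{lemma} \label{fill}
  {\rm (a)} Two straight paths with the same origin and distinct first
  edges are the bottom and the left side of exactly one grid.

  {\rm (b)} Let $\zeta$ be a finite straight path and $l\zeta_1$ a
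  turn. Then exactly two grids have left side $l$ and top $\zeta$, and
  exactly two have bottom $l$ and right side $\zeta$.
\end{lemma}

\begin{lemma} \label{irred}
  The graph $\Col_d$ is strongly connected for every $d\ge1$.
\end{lemma}

\begin{lemma} \label{touch}
  There is a finite grid in which the first edge of the top and the
  last edge of the bottom are the same edge of $X$.
\end{lemma}

Call a real function $f$ on $Q$ {\em harmonic} if
$7f(g)=\sum_if(gx_i)=\sum_if(gx_i^{-1})$ for all $g\in Q$.

\begin{prop} \label{liouville}
  Every bounded harmonic function $f$ on $Q$ is constant.
\end{prop}

\begin{Proof}
  {\bf Step 1: a martingale.} For an edge $uv$ let $\tau(uv)$ be the
  sum of $f(w)$ over the three triangles $uvw$, and put
  $$ h(uv)=f(u)+8f(v)-2\tau(uv). $$
  In the plane at $v$, the number $\tau(vw)$ is the sum of $f(u)$ over
  the lines $uv$ through the point $vw$. So the sum of $\tau(vw)$ over
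  all seven points is $21f(v)$, and its sum over the three points of a
  line $uv$ is $7f(v)+2f(u)$. It follows that
  \begin{equation} \label{sums}
    \sum_{\text{edges }vw}h(vw)=21f(v),\qquad
    \sum_{\text{triangles }uvw}h(vw)=21f(v)-4h(uv),
  \end{equation}
  where both sums run over $w$. Subtracting, we see that $h(uv)$ is the
  mean of $h$ over the four straight continuations of $uv$.

  The {\em random ray} from an edge $e$ is the infinite straight path
  $\xi$ with $\xi_1=e$ in which each continuation is chosen uniformly.
  Then $h(\xi_n)$ is a bounded martingale. Its limit $H(\xi)$ exists
  almost surely, and $\E H(\xi)=h(e)$.

  \smallskip\noindent
  {\bf Step 2: both sides of a strip give the same limit.} Let $d$ be
  the height of the grid in Lemma \ref{touch}. Fix a straight path
  $\eta$ of length $d$ and an edge $e\ne\eta_1$ with the same origin.
  Form the grid with left side $\eta$ whose bottom is the random ray
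  $\xi$ from $e$, and let $\zeta$ be its top. By Lemma \ref{fill}(b),
  each initial segment of $\zeta$ arises from at most $2^d$ initial
  segments of $\xi$ of the same length. So the law of $\zeta$ is at
  most $2^d$ times that of a random ray, and $H(\zeta)$ exists almost
  surely.

  The columns of this grid perform the simple random walk on $\Col_d$.
  By Lemma \ref{irred}, this walk almost surely runs through every
  finite path of $\Col_d$ infinitely often. Hence translates of the
  grid of Lemma \ref{touch} occur arbitrarily far to the right, and
  each of them gives a common edge of $\xi$ and $\zeta$. Therefore
  $H(\zeta)=H(\xi)$ almost surely, and
  \begin{equation} \label{same}
    h(e)=\E H(\zeta).
  \end{equation}

  \smallskip\noindent
  {\bf Step 3: a local relation.} Fix an edge $uv$ and two of the three
  triangles $uvw$. Two lines do not cover the plane at $u$, so there is
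  a path $\theta$ of length $d-1$ from $u$ such that $\eta=(wu)\theta$
  is straight for both choices of $w$. For either $w$, let $e,e'$ be
  the bottoms of the two squares with left edge $wu$ and top $uv$.
  Perform Step 2 with the first edge chosen uniformly from $\{e,e'\}$.
  By Lemma \ref{fill}(b), the horizontal path at height one is then the
  random ray from $uv$. This ray and $\theta$ determine $\zeta$, so the
  law of $\zeta$ is the same for both $w$. By \eqref{same}, so is the
  number $h(e)+h(e')$.

  Now $e,e',wu$ are the three points of the line $vw$, so \eqref{sums}
  gives
  \begin{align*}
    h(e)+h(e')&=21f(w)-4h(vw)-h(wu)\\
    &=2\big(4\tau(vw)+\tau(wu)-6f(w)\big)-8f(u)-4f(v).
  \end{align*}
  Thus $P=4\tau(vw)+\tau(wu)-6f(w)$ has the same value for all three
  triangles on $uv$.

  \smallskip\noindent
  {\bf Step 4: conclusion.} Reversing all edges, we find that the same
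  is true of $P'=\tau(vw)+4\tau(wu)-6f(w)$, and hence of
  $$ \tfrac13(4P-P')=5\tau(vw)-6f(w). $$
  Any two points $vw$ lie on a line $uv$. So this expression is the
  same for all seven edges $vw$, and it equals its mean
  $15f(v)-6f(v)$. We obtain $5\tau(vw)=9f(v)+6f(w)$ for every edge $vw$
  and, by reversal again, $5\tau(vw)=6f(v)+9f(w)$. Hence $f(v)=f(w)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{nst}]
  By \eqref{swap}, the probability measures
  $\mu_\pm=\frac17\sum_ix_i^{\pm1}$ commute in the group algebra of
  $Q$. So the probability measures
  $\nu_n=n^{-2}\sum_{0\le j,l<n}\mu_+^j\mu_-^l$ satisfy
  $\|\mu_\pm\nu_n-\nu_n\|_1\le2/n$. Suppose that $Q$ is infinite. Then
  $\ell^2(Q)$ has no nonzero invariant vector, and Proposition
  \ref{gap} gives
  $$
  \sum_i\|x_i\nu_n-\nu_n\|_1\ge\sum_i\|x_i\sqrt{\nu_n}-\sqrt{\nu_n}\|_2^2\ge1.
  $$
  Choose $i$ with $\|x_i\nu_n-\nu_n\|_1\ge1/7$ for infinitely many $n$.
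  For these $n$ put
  $f_n(g)=\langle g\nu_n,\operatorname{sign}(x_i\nu_n-\nu_n)\rangle$.
  Then $|f_n|\le1$ and $f_n(x_i)-f_n(1)\ge1/7$, while $f_n(g)$ differs
  from each of the two means $\frac17\sum_jf_n(gx_j^{\pm1})$ by at most
  $2/n$. A pointwise limit of a subsequence is bounded, harmonic and
  not constant. This contradicts Proposition \ref{liouville}.
\end{Proof}

\section{Appendix}

It remains to prove the three lemmas on grids.

\begin{Proof}[Proof of Lemma \ref{fill}]
  (a) Take a square with bottom $e$, right edge $r$, top $e'$ and
  diagonal $q$, and let $ee_2$ be straight. Then $e_2\ne r$, since $er$
  is a turn. So there is a unique square with left edge $r$ and bottom
  $e_2$; call its top $e_2'$ and its diagonal $q_2$. As $q_2e_2$ is a
  turn, $q_2\ne e$. Hence the triangles $(e,r,q)$ and $(q_2,r,e_2')$
  differ, and $e_2'\ne q$. The lines $r$ and $e'$ meet only in $q$, and
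  $e_2'$ lies on $r$, so $e'e_2'$ is straight. The same holds with the
  horizontal and vertical directions interchanged. The grid can
  therefore be filled in uniquely, one square at a time.

  (b) Let $\zeta$ have length $m$, and consider grids with left side
  $l$ and top $\zeta$. The turn $l\zeta_1$ determines the first
  diagonal $q$. If $m\ge2$, then $q\ne\zeta_2$ because $\zeta_1q$ is a
  turn, and the right edge of the first square must be the line through
  $q$ and $\zeta_2$. Continuing, we find that all squares but the last
  are determined, and there are two choices for the last. So each
  $\zeta$ occurs at most twice. By (a), there are $2\cdot4^{m-1}$ grids
  of width $m$ with given $l$ and $\zeta_1$, and there are only
  $4^{m-1}$ possible tops. So each occurs exactly twice. The second
  claim follows by reflection in the diagonal.
\end{Proof}

\begin{Proof}[Proof of Lemma \ref{irred}]
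  Take a column with bottom $e$ and left side $\eta$. By Lemma
  \ref{fill}(a), it has four successors, and its predecessors are the
  columns with right side $\eta$ whose bottom $e_0$ makes $e_0e$
  straight. Such an $e_0$ is one of the two lines through $\eta_1$ that
  miss $e$, and each of them gives two columns by Lemma \ref{fill}(b).
  So all in- and out-degrees equal four. The components of $\Col_d$ are
  thus Eulerian, and it suffices to show that there is only one.

  If two columns have the same left side $\eta$, one of the three lines
  through $\eta_1$ misses both bottoms, so the columns have a common
  predecessor. Hence all columns with left side $\eta$ lie in one
  component $[\eta]$, which depends only on the labels of $\eta$. The
  right side of a column is the left side of its successors, so the two
  sides give the same component.

  Let $\theta_1\cdots\theta_{d+1}$ be straight. By Lemma \ref{fill}(b),
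  it is the right side of a column, with left side
  $\eta_1\cdots\eta_{d+1}$, say. Number the triangles of this column
  $T_1,\dots,T_{2d+2}$ from the bottom. For $1\le j\le d$ the triangles
  $T_{2j}$ and $T_{2j+1}$ share a horizontal edge. They are distinct,
  because this edge is followed in $T_{2j}$ by the diagonal, which lies
  on the line $\theta_j$, and in $T_{2j+1}$ by $\theta_{j+1}$, which
  does not. These $d$ pairs form a column with left side
  $\theta_2\cdots\theta_{d+1}$ and right side $\eta_1\cdots\eta_d$
  (shaded in Figure \ref{fig}). Therefore
  $$ [\theta_2\cdots\theta_{d+1}]=[\eta_1\cdots\eta_d]
     =[\theta_1\cdots\theta_d]. $$
  So all subwords of length $d$ of a straight word give the same
  component. Any two straight words have a common straight continuation
  of length $d$, since two lines do not cover the plane. Hence $[\eta]$
  is independent of $\eta$.
\end{Proof}

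\begin{Proof}[Proof of Lemma \ref{touch}]
  Take a shortest word representing a nontrivial element $g$ of $N$.
  Using \eqref{swap}, we move all inverse letters to the left without
  changing the length. This gives $g=\eta^{-1}\xi$ with positive words
  $\xi$ and $\eta$. By minimality, both are straight and they do not
  begin with the same letter. Inverting $g$ if necessary, we assume
  that the length $m$ of $\xi$ is at least that of $\eta$. Then
  $m\ge2$, because $1,x_0,\dots,x_6$ are distinct in $Q$. Regarded as
  paths from the vertex $1$ of $X$, the words $\xi$ and $\eta$ have the
  same endpoint.

  \smallskip\noindent
  {\bf Case 1: $\eta$ is not empty.} Let the column with bottom $\xi_1$
  and left side $\eta$ have the label $x$ on its top and the word
  $\theta$ on its right side. Then $\eta x=\xi_1\theta$ in $\Gamma$, so
  $$ x^{-1}gx=\theta^{-1}\xi_2\cdots\xi_mx. $$
  This word is as short as $\eta^{-1}\xi$, so $\xi_mx$ is not a turn.
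  In the grid with bottom $\xi x$ and left side $\eta$, the first edge
  of the top and the last edge of the bottom have the same origin and
  the same label $x$.

  \smallskip\noindent
  {\bf Case 2: $\eta$ is empty.} Now $\xi$ is a closed path, and
  $\xi_m\xi_1$ is not a turn, since otherwise a conjugate of $g$ would
  be shorter. For an edge $e\ne\xi_1$ leaving $1$, let $\phi(e)$ be the
  top of the column with bottom $e$ and left side $\xi$. This edge
  leaves $1$, and it differs from $\xi_1$ because $\xi_m\phi(e)$ is a
  turn. So $\phi$ maps a finite set to itself, and $\phi^p(e)=e$ for
  some $e$ and some $p\ge1$. The column with bottom $e$ and left side
  $\xi^p$ has top $e$.
\end{Proof}

\begin{thebibliography}{CMSZ}

\bibitem[BCL]{BCL} U. Bader, P.-E. Caprace and J. L\'ecureux, {\em On
  the linearity of lattices in affine buildings and ergodicity of the
  singular Cartan flow}, J. Amer. Math. Soc. 32 (2019), 491--562.

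\bibitem[BFL]{BFL} U. Bader, A. Furman and J. L\'ecureux, {\em Normal
  Subgroup Theorem for groups acting on $\tilde A_2$-buildings},
  arXiv:2310.13472.

\bibitem[BS]{BS} W. Ballmann and J. \'Swi\c{a}tkowski, {\em On
  $L^2$-cohomology and property (T) for automorphism groups of
  polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997), 615--645.

\bibitem[CMSZ]{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger and
  A. Zappa, {\em Groups acting simply transitively on the vertices of a
  building of type $\tilde A_2$, I}, Geom. Dedicata 47 (1993),
  143--166.

\bibitem[CMS]{CMS} D. I. Cartwright, W. M{\l}otkowski and T. Steger,
  {\em Property (T) and $\tilde A_2$ groups}, Ann. Inst. Fourier 44
  (1994), 213--248.

\bibitem[CS]{CS} D. I. Cartwright and T. Steger, {\em A family of
  $\tilde A_n$-groups}, Israel J. Math. 103 (1998), 125--140.

\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, {\em Random walks
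  on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983),
  457--490.

\bibitem[LW]{LW} J. L\'ecureux and S. Witzel, {\em The Normal Subgroup
  Theorem for lattices on two-dimensional Euclidean buildings},
  arXiv:2605.06163.

\bibitem[LSV]{LSV} A. Lubotzky, B. Samuels and U. Vishne, {\em Explicit
  constructions of Ramanujan complexes of type $\tilde A_d$}, European
  J. Combin. 26 (2005), 965--993.

\bibitem[M1]{M1} G. A. Margulis, {\em Explicit constructions of
  expanders}, Problemy Peredachi Informatsii 9 (1973), no. 4, 71--80.

\bibitem[M2]{M2} G. A. Margulis, {\em Discrete subgroups of semisimple
  Lie groups}, Springer, Berlin, 1991.

\bibitem[Oz]{Oz} N. Ozawa, {\em Noncommutative real algebraic geometry
  of Kazhdan's property (T)}, J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem[Pa]{Pa} P. Pansu, {\em Formules de Matsushima, de Garland et
  propri\'et\'e (T) pour des groupes agissant sur des espaces
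  sym\'etriques ou des immeubles}, Bull. Soc. Math. France 126 (1998),
  107--139.

\bibitem[PV]{PV} N. Peyerimhoff and A. Vdovina, {\em Cayley graph
  expanders and groups of finite width}, arXiv:0809.1560.

\bibitem[RS]{RS} G. Robertson and T. Steger, {\em Affine buildings,
  tiling systems and higher rank Cuntz--Krieger algebras}, J. Reine
  Angew. Math. 513 (1999), 115--144.

\bibitem[Z]{Z} A. \.Zuk, {\em La propri\'et\'e (T) de Kazhdan pour les
  groupes agissant sur les poly\`edres}, C. R. Acad. Sci. Paris S\'er.
  I Math. 323 (1996), 453--458.

\end{thebibliography}

\end{document}
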